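# Sharp convergence rates for Laplacian eigenmaps on submanifolds with singularities

Claude

*Autonomous unpublished manuscript*

**Abstract.** Aino proved that the eigenvalues of the $\epsilon$-graph Laplacian of $n$ random points on an $m$-dimensional submanifold with singularities converge at rate $(\log n/n)^{1/(m+2)}$. Under the same hypotheses we prove the rate $n^{-1/(m+1)}$, and we show for $m\ge2$ that no bandwidth $\epsilon_n\to0$ does better. On smooth submanifolds of dimension $m\geq 3$ with Lipschitz density we obtain the sharp rate $n^{-2/(m+2)}$, improving the best known rate $n^{-2/(m+4)}$. We also improve the eigenvector rates in both settings.

## 1. Introduction

### 1.1 Setting

Fix $p\in[1,\infty)$ and put $\beta=\min(p,2)$. A compact metric space $(M,d)$ with a map $\iota:M\to\mathbb R^{\bar m}$ satisfies **hypothesis $(H_p)$** if $d(x,y)\le\kappa|\iota(x)-\iota(y)|$ for all $x,y$, and there exist:

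- closed connected smooth Riemannian $m$-manifolds $(M_i,g_i)$ with $|\mathrm{Sect}|\le K$ and $\mathrm{inj}\ge i_0$;
- isometric immersions $\iota_i:M_i\to\mathbb R^{\bar m}$ with $\int_{M_i}|II_i|^p\le S$;
- $o(1)$-Gromov–Hausdorff approximations $\Phi_i:M\to M_i$ with $\iota_i\circ\Phi_i\to\iota$ pointwise.

We take $\kappa\ge2$. Hypothesis $(H_1)$ is exactly Assumption 1.2 of [A]. It allows corners and even dense singularities. A smooth closed connected submanifold satisfies $(H_p)$ for every $p$. In all cases $d$ is the distance of a $C^{1,\alpha}$ Riemannian metric $g$.

Let $\mu=\rho\,\mathrm{vol}_g$ be a probability measure with $\Lambda^{-1}\le\rho\le\Lambda$ and $\mathrm{Lip}(\rho)\le\Lambda$. Write $\langle\cdot,\cdot\rangle$ for the $L^2(\mu)$ inner product and $\|\cdot\|_s$ for the $L^s(\mu)$ norm. Put
$$\Delta_\rho f=-\rho^{-1}\operatorname{div}(\rho^2\nabla f),\qquad \mathcal E(f,h)=\int g(\nabla f,\nabla h)\,\rho^2\,d\mathrm{vol}_g .$$
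Let $0=\lambda_0<\lambda_1\le\cdots$ be the eigenvalues of $\Delta_\rho$, with orthonormal eigenfunctions $f_j$.

Let $\eta:[0,\infty)\to[0,\infty)$ be non-increasing, with $\eta(3/4)>0$ and $\eta=0$ on $(1,\infty)$. Unlike [A], we do not need $\eta$ to be Lipschitz on $[0,1]$. Define
$$w(x,y)=\frac{2}{\sigma\epsilon^{m+2}}\,\eta\Big(\frac{|\iota(x)-\iota(y)|}{\epsilon}\Big),\qquad \sigma=\frac{|S^{m-1}|}{m}\int_0^1\eta(t)t^{m+1}dt .$$
Let $x_1,\dots,x_n$ ($n\ge2$) be i.i.d. with law $\mu$ and empirical measure $\mu_n$. We identify $L^2(\mu_n)$ with $\mathbb R^n$, with inner product $\langle\cdot,\cdot\rangle_n$ and norm $\|\cdot\|_n$. The graph Laplacian, its energy and the energy norm are
$$L_nv(x)=\int w(x,y)(v(x)-v(y))\,d\mu_n(y),\qquad \mathcal E_n(u,v)=\langle L_nu,v\rangle_n,\qquad \|v\|_{1,n}^2=\|v\|_n^2+\mathcal E_n(v,v).$$
Let $\hat\lambda_0\le\hat\lambda_1\le\cdots$ be the eigenvalues of $L_n$, with orthonormal eigenvectors $u_j$. These are the rescaled eigenvalues in [A, Theorem 1.4]. Finally, put
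$$N=n\epsilon^m,$$
which is the order of the average degree.

Constants $c,C>0$ depend only on $m,p,K,i_0,S,\kappa,\Lambda,\eta$ and on any fixed index or exponent.

### 1.2 Previous results

Under $(H_1)$, Aino [A, Theorems 1.4 and 1.5] proved the rate $(\log n/n)^{1/(m+2)}$ for eigenvalues and $(\log n/n)^{1/(2m+4)}$ for eigenvectors in $\|\cdot\|_n$.

For smooth submanifolds, up to logarithms, the rate $n^{-1/(2m)}$ of [GGHS] was improved to $n^{-1/(m+4)}$ in [CG]. The best known rate for graph Laplacians is $n^{-2/(m+4)}$. It is due to Cheng and Wu [CW] for eigenvalues with Gaussian kernels, and to García Trillos, Li and Venkatraman [GLV] for eigenvalues and eigenvectors with $\rho\in C^{2,\alpha}$.

Divol [D] recently bounded the sampling error by $N^{-1/2}$, without logarithms, on very general metric measure spaces. Balanced against a bias of $\epsilon$ or $\epsilon^2$, this gives again the exponents $1/(m+2)$ and $2/(m+4)$. The finer expansions in [LGLS] and [BP] require $n\epsilon^{m+4}\to\infty$.

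Three related works concern different problems. Armstrong and Venkatraman [AV] treat Poisson clouds of fixed intensity in Euclidean domains, where the limit is a homogenized operator. Inagaki [I] works under lower Ricci bounds. Chaubet and Divol [CD] obtain faster minimax rates with other estimators, when the manifold is known and the density is at least $C^2$.

### 1.3 New results

We show that the sampling error of the eigenvalues is of order $N^{-1}+n^{-1/2}$, rather than $N^{-1/2}$.

Fix $k\ge1$. For the statements on eigenvectors, fix a set $\mathcal I\subset\{1,\dots,k-1\}$ such that
$$G:=\min\big(1,\ \min\{|\lambda_i-\lambda_j|:j\in\mathcal I,\ i\notin\mathcal I\}\big)>0,$$
and let $\hat\Pi$ be the orthogonal projection onto $\mathrm{span}\{u_j:j\in\mathcal I\}$.

**Theorem 1.** *Assume $(H_p)$. Let $\epsilon\le c$, $N\ge C\log n$ and $1\le t\le cn$, and put*
$$\mathfrak r=\epsilon^\beta+\frac1{n\epsilon^m}+\sqrt{\frac tn}.$$
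*With probability at least $1-e^{-t}-e^{-cN}$,*
$$\max_{j\le k}|\hat\lambda_j-\lambda_j|\le C\mathfrak r,\qquad \max_{j\in\mathcal I}\|f_j-\hat\Pi f_j\|_{1,n}^2\le CG^{-2}\mathfrak r .$$

The eigenvalue bound needs no spectral gap. For $\epsilon=n^{-1/(m+\beta)}$ it gives
$$|\hat\lambda_k-\lambda_k|=O_P\big(n^{-\beta/(m+\beta)}+n^{-1/2}\big).$$
In particular, under Aino's hypotheses with $m\ge2$, the error is at most $Cn^{-1/(m+1)}$ with probability at least $1-2\exp(-cn^{1/(m+1)})$, for large $n$.

**Theorem 2.** *Assume $(H_p)$ and $m\ge2$. Let $q=m$ if $m\ge3$, and let $q\in(2,\infty)$ be arbitrary if $m=2$. Put $\theta=\min(1,p/q)$. If $\epsilon\to0$ and $N/\log n\to\infty$, then for $j\in\mathcal I$,*
$$\|f_j-\hat\Pi f_j\|_n=O_P\Big((\epsilon^{\theta}+N^{-1/2})(\epsilon^{\beta/2}+N^{-1/2})+\sqrt{\log n/n}\Big).$$

If $\mathcal I=\{j\}$, both theorems hold with $\hat\Pi f_j$ replaced by $\pm u_j$, for a suitable sign.

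**Theorem 3 (sharpness).** *Let $\epsilon=\epsilon_n\to0$ be any sequence.*

*(a) Assume $(H_p)$. There is a constant $a_0>0$ such that $\mathbb P(\hat\lambda_1=0)\to1$ if $N\le a_0\log n$, while for $N\ge a_0\log n$,*
$$\hat\lambda_1\le\lambda_1-c/N+C\epsilon^\beta+O_P(n^{-1/2}).$$

*(b) For each $m\ge2$ there is a fixed $(M,\iota)$ satisfying $(H_1)$ such that, for constant $\rho$ and with probability tending to one,*
$$\max_{j=1,2}|\hat\lambda_j-\lambda_j|\ge c\min(1,\epsilon+1/N)\ge cn^{-1/(m+1)}.$$

*(c) On the round sphere $S^m$, $m\ge3$, for constant $\rho$ and with probability tending to one,*
$$\lambda_1-\hat\lambda_1\ge c\min(1,\epsilon^2+1/N)\ge cn^{-2/(m+2)}.$$

For $m\ge3$, the exponents $a$ in the rates $n^{-a}$ compare as follows.

| | previously | this paper |
|---|---|---|
| $(H_1)$, eigenvalues | $1/(m+2)$ | $1/(m+1)$, sharp |
| $(H_1)$, eigenvectors in $L^2(\mu_n)$ | $1/(2m+4)$ | $(m+2)/(2m(m+1))$ |
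| smooth $M$, eigenvalues | $2/(m+4)$ | $2/(m+2)$, sharp |
| smooth $M$, eigenvectors in $L^2(\mu_n)$ | $2/(m+4)$ | $2/(m+2)$ |

Sharpness refers to the estimator $\hat\lambda_j$, not to minimax risk. We do not claim that Theorem 2 is sharp. There is no conflict with the minimax lower bound of [GLV], whose loss includes the $H^1$ error of the eigenfunction.

The paper [LGLS] leaves open whether a central limit theorem centred at the continuum eigenvalue holds on smooth manifolds for $m\le3$ and $(\log n/n)^{1/m}\ll\epsilon\ll n^{-1/4}$. For $m=2,3$ it does not: Theorem 3(a) gives $\sqrt n(\hat\lambda_1-\lambda_1)\to-\infty$ in probability throughout that range.

**Method and credit.** Following [GLV] and [D], we measure the residual $L_nf_j-\lambda_jf_j$ in the norm dual to $\|\cdot\|_{1,n}$. We bound it using cell averages at the single scale $\epsilon$, in the spirit of [BIK]. The gain comes from the Kato–Temple principle [K]: Ritz values are accurate to the *square* of the residual, while they fluctuate only by $n^{-1/2}$. Averaging the second fundamental form along the geodesic flow is Aino's idea. Theorem 2 adapts the Aubin–Nitsche duality argument from finite element theory.

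## 2. Geometry

We first recall some standard facts. By Cheeger–Gromov compactness ([P, Chapter 11]; see [A, Remark 2.4 and Appendix D]), after passing to a subsequence we may take the $\Phi_i$ to be $C^2$ diffeomorphisms with $\Phi_i^*g_i\to g$ in $C^1$ and $\iota_i\circ\Phi_i\to\iota$ uniformly. In particular, $|\iota(x)-\iota(y)|\le d(x,y)$.

Every ball of radius $c$ carries coordinates in which $\frac12\delta_{ij}\le g_{ij}\le2\delta_{ij}$ as quadratic forms and $\|g_{ij}\|_{C^1}\le C$. Thus $\mu(B(x,r))\asymp r^m$ for $r\le c$, and $\operatorname{diam}M\le C$. In these coordinates $\Delta_\rho$ is uniformly elliptic, with Lipschitz leading coefficients and bounded first-order coefficients. Elliptic regularity ([GT, Chapters 8 and 9], [A, Appendix A]) and the eigenvalue bounds of [Ch, LY] give
$$\|\psi\|_{H^2}\le C\|(1+\Delta_\rho)\psi\|_2,\qquad \|f_j\|_{H^2}+\|f_j\|_{C^1}\le C_j,\qquad 1+\lambda_j\asymp(1+j)^{2/m},\tag{2.1}$$
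where the last comparison is uniform in $j$.

From now on $\epsilon\le c$. The kernel $w$ satisfies
$$c\,\epsilon^{-m-2}\mathbf 1_{d(x,y)\le\epsilon/2}\le w(x,y)\le C\epsilon^{-m-2}\mathbf 1_{d(x,y)\le\kappa\epsilon}.\tag{K}$$
For any symmetric kernel $w$, put $L_w\psi(x)=\int w(x,y)(\psi(x)-\psi(y))\,d\mu(y)$ and
$$\mathcal E_w(\psi,h)=\langle L_w\psi,h\rangle=\tfrac12\iint w(x,y)(\psi(x)-\psi(y))(h(x)-h(y))\,d\mu\,d\mu .$$

**Proposition 4.** *There is a symmetric kernel $w_0$ satisfying (K) with the following properties.*

*(a) $|\mathcal E_{w_0}(\psi,h)-\mathcal E(\psi,h)|\le C\epsilon^j\|\psi\|_{H^2}\|h\|_{H^j}$ for $j=1,2$.*

*(b) $\|L_{w_0}\psi\|_2\le C\|\psi\|_{H^2}$ and $|L_{w_0}\psi(x)|\le C\|\psi\|_{C^2(B(x,\kappa\epsilon))}$.*

*(c) The defect $\omega(x)=\epsilon^2\int|w-w_0|(x,y)\,d\mu(y)$ satisfies $\omega\le C$ and $\|\omega\|_s\le C\epsilon^{\min(p/s,2)}$ for $1\le s<\infty$.*

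*Proof.* Put $g'=\Phi_i^*g_i$ and $\iota'=\iota_i\circ\Phi_i$. Choose $i$ so large that $(1+\epsilon^2)^{-1}g\le g'\le(1+\epsilon^2)g$, the two Levi-Civita connections differ by at most $1$, and $|\iota'-\iota|\le\epsilon^3$. The $H^j$ norms ($j\le2$) of the two metrics are then uniformly equivalent. Set
$$w_0(x,y)=\frac2{\sigma\epsilon^{m+2}}\,\eta\big(d_{g'}(x,y)/\epsilon\big).$$

Let $UM$ be the unit tangent bundle of $g'$, and regard functions on $M$ as functions on $UM$. Let $\gamma_u$ be the geodesic with initial velocity $u$, let $\phi_t$ be the geodesic flow, and let $X$ be its generator. The flow preserves Liouville measure. Hence $A_tF=t^{-1}\int_0^tF\circ\phi_s\,ds$ is a contraction on every $L^r(UM)$. By volume comparison, in polar coordinates $y=\gamma_u(t)$ with $t\le2\kappa\epsilon$,
$$d\mathrm{vol}_g(y)=(1+O(\epsilon^2))\,t^{m-1}dt\,du .$$
By density we may assume $\psi,h\in C^2$.

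(a) Since $\psi(\gamma_u(t))-\psi(\gamma_u(0))=tA_t(X\psi)(u)$, we have
$$\mathcal E_{w_0}(\psi,h)=\frac1{\sigma\epsilon^{m+2}}\int_0^\epsilon\eta(t/\epsilon)\,t^{m+1}Q_t\,dt+O\big(\epsilon^2\|\psi\|_{H^1}\|h\|_{H^1}\big),$$
where
$$Q_t=\int_{UM}A_t(X\psi)\,A_t(Xh)\,\rho\,(\rho\circ\phi_t).$$
Replacing $Q_t$ by $Q_0$ gives $\mathcal E(\psi,h)$, up to an error of the same form. It remains to bound $Q_t-Q_0$ for $t\le\epsilon$.

Put $\Psi=X\psi\cdot Xh$. The difference $A_t\Psi-A_t(X\psi)A_t(Xh)$ is a covariance along an orbit segment. The variance of a function $F$ along that segment is at most $\min\{A_t(F^2),\,t^2A_t((XF)^2)\}$. By Cauchy–Schwarz, the difference has $L^1$ norm at most $Ct^j\|\psi\|_{H^2}\|h\|_{H^j}$.

Next, $\rho\,(\rho\circ\phi_t)=\frac12(\rho^2+\rho^2\circ\phi_t)+O(t^2)$. Invariance of the measure gives
$$\int_{UM}A_t\Psi\cdot\tfrac12(\rho^2+\rho^2\circ\phi_t)=\frac1{2t}\int_{-t}^t\Gamma(s)\,ds,\qquad \Gamma(s)=\int_{UM}(\Psi\circ\phi_s)\rho^2=\int_{UM}\Psi\,(\rho^2\circ\phi_{-s}).$$
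The function $\Gamma$ has Lipschitz constant at most $C\|\Psi\|_{L^1}$. Its derivative $\Gamma'(s)=\int(X\Psi)(\rho^2\circ\phi_{-s})$ has Lipschitz constant at most $C\|X\Psi\|_{L^1}$. So the symmetric average differs from $\Gamma(0)=Q_0$ by at most $C\min\{t\|\Psi\|_{L^1},\,t^2\|X\Psi\|_{L^1}\}$. This proves (a).

(b) For $u\in U_xM$ and $t\le\epsilon$,
$$|\psi(\gamma_u(t))-\psi(x)-tX\psi(u)|\le\epsilon^2A_\epsilon|X^2\psi|(u).$$
Also $d\mu(y)=(\rho(x)+O(\epsilon))t^{m-1}dt\,du$, and $X\psi$ is odd in $u$. Therefore
$$|L_{w_0}\psi(x)|\le C|\nabla\psi(x)|+C\int_{U_xM}A_\epsilon|X^2\psi|\,du,$$
which gives both bounds.

(c) The bound $\omega\le C$ follows from (K). Put $\Theta(u)=\int_0^{2\kappa\epsilon}|II_i|(\gamma_u(t))\,dt$. The unit tangent $\tau(t)$ of $\iota'\circ\gamma_u$ satisfies $|\tau(t)-\tau(0)|\le\Theta(u)$, so $\tau(t)\cdot\tau(0)\ge1-\Theta(u)^2/2$. Integrating, for $t\le2\kappa\epsilon$ we get
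$$\big|\,|\iota(x)-\iota(\gamma_u(t))|-t\,\big|\le\epsilon\zeta(u),\qquad \zeta=C\big(\min(1,\Theta^2)+\epsilon^2\big).$$
Since $\eta$ is monotone and $\int_0^\infty[\eta((r-\zeta)_+)-\eta(r+\zeta)]\,dr\le2\eta(0)\zeta$, it follows that
$$\omega(x)\le C\epsilon^2+C\int_{U_xM}\min(1,\Theta^2)\,du.\tag{2.2}$$
Let $a=\min(p,2s)\ge1$. Then $\min(1,\Theta^2)^s\le\Theta^a$, and $\int_{UM}\Theta^a\le C\epsilon^a\int|II_i|^a\le C\epsilon^a$. This proves (c). ∎

Put $Dh(x)=\epsilon^{-1}\sup_{d(x,y)\le\kappa\epsilon}|h(x)-h(y)|$. The definition of $\omega$ gives
$$|(\mathcal E_w-\mathcal E_{w_0})(\psi,h)|\le\int\omega\,D\psi\,Dh\,d\mu,\qquad \epsilon|L_w\psi-L_{w_0}\psi|\le\omega\,D\psi.\tag{2.3}$$

## 3. The residual

In this section and in Proposition 9, $w$ may be any symmetric Borel kernel satisfying (K). The kernel $w_0$ may be any symmetric kernel satisfying (K) and Proposition 4(a),(b), and $\omega$ is the corresponding defect. We will use this freedom in Section 6.

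Choose a maximal $\epsilon/16$-separated set $\{y_a\}$, and let $\{V_a\}$ be its Voronoi partition. Then $B(y_a,\epsilon/32)\subset V_a\subset B(y_a,\epsilon/16)$. So $\mu(V_a)\asymp\epsilon^m$, and there are at most $C\epsilon^{-m}$ cells.

Write $a\sim b$ if $d(y_a,y_b)\le2\kappa\epsilon$. Each $a$ has at most $C$ such neighbours, and their cells lie in $B_a:=B(y_a,3\kappa\epsilon)$. The kernel $w$ vanishes on $V_a\times V_b$ unless $a\sim b$.

Assume $N\ge\max(1,a_0\log n)$, where $a_0$ is the constant fixed at the start of Section 6. Define
$$\Omega_+=\{\mu_n(V_a)\le C_*\epsilon^m\text{ for all }a\},\qquad \Omega=\Omega_+\cap\{\mu_n(V_a)\ge\mu(V_a)/2\text{ for all }a\}.$$
For large $C_*$, Chernoff's bound gives $\mathbb P(\Omega_+^c)\le Cne^{-C_*N}$. Fix $C_*$ so that this is at most $\min(n^{-3},e^{-N})$. If $N\ge C\log n$, the lower Chernoff bound also gives $\mathbb P(\Omega^c)\le e^{-cN}$.

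### 3.1 Deterministic estimates

On $\Omega$, for $v\in\mathbb R^n$, let $\bar v_a$ be the $\mu_n$-mean of $v$ on $V_a$. Put
$$Pv=\sum_a\bar v_a\mathbf 1_{V_a},\qquad Iv=\sum_a\bar v_a\varphi_a,$$
where $\{\varphi_a\}$ is a $C/\epsilon$-Lipschitz partition of unity subordinate to the balls $B(y_a,\epsilon/8)$. Note that $\|Pv\|_2\asymp\|Pv\|_n\le\|v\|_n$.

**Lemma 5.** *On $\Omega$, every $v\in\mathbb R^n$ satisfies*
$$\sum_{a\sim b}\epsilon^{m-2}(\bar v_a-\bar v_b)^2\le C\mathcal E_n(v,v),$$
$$\|v-Pv\|_n+\|Iv-Pv\|_2\le C\epsilon\|v\|_{1,n},\qquad \|DPv\|_2+\|Iv\|_{H^1}\le C\|v\|_{1,n}.$$

*Proof.* Let $E_{ab}=\iint_{V_a\times V_b}w(x,y)(v(x)-v(y))^2\,d\mu_n\,d\mu_n$, so that $\sum E_{ab}=2\mathcal E_n(v,v)$. If $d(y_a,y_b)\le\epsilon/4$, then $w\ge c\epsilon^{-m-2}$ on $V_a\times V_b$. For such pairs, Jensen's inequality gives
$$\int_{V_a}(v-\bar v_a)^2d\mu_n\le C\epsilon^2E_{aa},\qquad \epsilon^{m-2}(\bar v_a-\bar v_b)^2\le CE_{ab}.$$
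The first inequality bounds $\|v-Pv\|_n$.

Following a shortest path in steps of length $\epsilon/8$ joins any pair $a\sim b$ by a chain of at most $C$ such pairs. Each such pair occurs in at most $C$ chains. This proves the first claim of the lemma. The remaining claims follow because, almost everywhere on $V_a$,
$$|Iv-Pv|+\epsilon|\nabla Iv|+\epsilon DPv\le C\max_{b\sim a}|\bar v_a-\bar v_b|.\qquad∎$$

For a bounded Borel function $\psi$ on $B_a$, define the mass and flux errors
$$W_a(\psi)=\epsilon^{-m}\int_{V_a}\psi\,d(\mu_n-\mu),$$
$$F_{ab}(\psi)=\epsilon^{1-m}\iint_{V_a\times V_b}w(x,y)(\psi(x)-\psi(y))\,d(\mu_n^{\otimes2}-\mu^{\otimes2}).$$
Define a seminorm $Y_a$ by
$$Y_a(\psi)^2=\epsilon^{2-m}\int_{V_a}\big(|L_n\psi|^2+\psi^2\big)d\mu_n+W_a(\psi)^2+\sum_{b\sim a}F_{ab}(\psi)^2 .$$
By (K), on $\Omega_+$ we have
$$Y_a(\psi)\le C\epsilon^{-1}\sup_{B_a}|\psi|.\tag{3.1}$$
For $\psi\in C^1(M)\cap H^2(M)$, put
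$$Y(\psi)^2=\epsilon^m\sum_aY_a(\psi)^2,\qquad R(\psi)=Y(\psi)+\|\omega D\psi\|_2+\epsilon\|\psi\|_{H^2}.$$

**Lemma 6.** *On $\Omega$, for all $\psi\in C^1\cap H^2$ and all $v\in\mathbb R^n$,*
$$|\mathcal E_n(\psi,v)-\langle\Delta_\rho\psi,Pv\rangle|+|\langle\psi,v\rangle_n-\langle\psi,Pv\rangle|\le CR(\psi)\|v\|_{1,n}.$$

*Proof.* The first difference equals
$$\begin{aligned}&\langle L_n\psi,v-Pv\rangle_n+\tfrac12\sum_{a\sim b}\epsilon^{m-1}F_{ab}(\psi)(\bar v_a-\bar v_b)+(\mathcal E_w-\mathcal E_{w_0})(\psi,Pv)\\&\quad+\langle(L_{w_0}-\Delta_\rho)\psi,Pv-Iv\rangle+(\mathcal E_{w_0}-\mathcal E)(\psi,Iv),\end{aligned}$$
since the second term is $(\mathcal E_n-\mathcal E_w)(\psi,Pv)$. We apply Cauchy–Schwarz and Lemma 5 to each term.

- The first two terms are at most $CY(\psi)\|v\|_{1,n}$. Here we use $\epsilon\|L_n\psi\|_n\le Y(\psi)$.
- The third is at most $C\|\omega D\psi\|_2\|v\|_{1,n}$, by (2.3).
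- The last two are at most $C\epsilon\|\psi\|_{H^2}\|v\|_{1,n}$, by Proposition 4(b) and (a).

The second difference equals $\langle\psi,v-Pv\rangle_n+\epsilon^m\sum_a\bar v_aW_a(\psi)$. This is at most $CY(\psi)\|v\|_{1,n}$ in absolute value. ∎

Taking $\psi=f_j$, we obtain on $\Omega$
$$|\mathcal E_n(f_j,v)-\lambda_j\langle f_j,v\rangle_n|\le C_jR(f_j)\|v\|_{1,n}\qquad\text{for all }v\in\mathbb R^n.\tag{3.2}$$

### 3.2 Probabilistic estimates

**Lemma 7.** *Let $q\ge2$, and suppose $|\psi|\le C$ and $\mathrm{Lip}(\psi)\le C$ on $B_a$. Then*
$$\mathbb E[\mathbf 1_{\Omega_+}Y_a(\psi)^q]\le C\Big(\epsilon^q+N^{-q/2}+\epsilon^{-m}\int_{V_a}|\epsilon L_w\psi|^qd\mu\Big).$$

*Proof.* If $|\varphi|\le C\epsilon^{-m}\mathbf 1_{B_a}$, Rosenthal's inequality [BLM, Chapter 15] gives
$$\mathbb E\Big|\int\varphi\,d(\mu_n-\mu)\Big|^q\le C(N^{-q/2}+N^{1-q})\le CN^{-q/2}.\tag{3.3}$$
This handles $W_a$.

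Let $H(x,y)=\epsilon w(x,y)(\psi(x)-\psi(y))$, so that $|H|\le C\epsilon^{-m}$. For $x\in V_a$ and $b\sim a$, put $Z_b(x)=\int_{V_b}H(x,y)\,d(\mu_n-\mu)(y)$. To estimate $Z_b(x_i)$, condition on $x_i$ and apply (3.3) to the other $n-1$ points. The diagonal term contributes $O(1/n)$. This gives
$$\mathbb E\Big[\epsilon^{-m}\int_{V_a}|Z_b|^qd\mu_n\Big]\le CN^{-q/2}.$$
On $V_a$ we have $\epsilon L_n\psi=\epsilon L_w\psi+\sum_{b\sim a}Z_b$. Moreover,
$$F_{ab}(\psi)=\epsilon^{-m}\int_{V_a}Z_b\,d\mu_n+\epsilon^{-m}\int_{V_a}\Big(\int_{V_b}H(x,y)\,d\mu(y)\Big)d(\mu_n-\mu)(x).$$
The last term is covered by (3.3). For the others, apply Hölder's inequality to the measure $\epsilon^{-m}\mu_n|_{V_a}$, whose mass is at most $C_*$ on $\Omega_+$. ∎

Suppose $\|f\|_{C^1}+\|f\|_{H^2}\le C$. By (2.3) and Proposition 4(b), $\epsilon\|L_wf\|_2\le C(\epsilon+\|\omega\|_2)$. Summing Lemma 7 with $q=2$ therefore gives
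$$\mathbb E[\mathbf 1_{\Omega_+}R(f)^2]\le C\big(\epsilon^2+\|\omega\|_2^2+1/N\big).\tag{3.4}$$
For $t\ge1$, put
$$\delta^2=\epsilon^2+\|\omega\|_2^2+1/N+\sqrt{t/n}.$$

**Lemma 8.** *Let $f,h$ have $C^1$ and $H^2$ norms at most $C$. On $\Omega_+$, outside an event of probability at most $e^{-t}$, we have $R(f)\le C\delta$ and*
$$|\langle f,h\rangle_n-\langle f,h\rangle|+|\mathcal E_n(f,h)-\mathcal E_w(f,h)|+\epsilon^2\big|\|L_nf\|_n^2-\mathbb E\|L_nf\|_n^2\big|\le C\sqrt{t/n}.$$

*Proof.* Let $\Xi$ be one of $\langle f,h\rangle_n$, $\mathcal E_n(f,h)$, $\epsilon^2\|L_nf\|_n^2$ and $Y(f)^2$.

Consider configurations with $\mu_n(V_a)\le2C_*\epsilon^m$ for all $a$. For these, the function $\epsilon L_nf$ and the numbers $W_a(f)$, $F_{ab}(f)$ are bounded by $C$. Moving one sample point changes them by at most $C/N$, and only within distance $C\epsilon$ of its old or new position. It therefore changes at most $C$ of the numbers $Y_a(f)^2$, each by at most $C/N$. So $Y(f)^2$ changes by at most $C\epsilon^m/N=C/n$.

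The same argument applies to $\epsilon^2\|L_nf\|_n^2$. In $\mathcal E_n(f,h)$ at most $CN$ terms change, each of size at most $Cn^{-2}\epsilon^{-m}$. Thus in all four cases $\Xi$ changes by at most $C/n$.

Any configuration obtained by mixing the coordinates of two configurations in $\Omega_+$ is of the type just considered. Hence $\Xi$ is $C/n$-Lipschitz on $\Omega_+$ for the Hamming distance $d_H$.

Marton's inequality [BLM, Chapter 8] states that, for a product measure on $M^n$,
$$\mathbb P(A)\,\mathbb P(B)\le\exp(-d_H(A,B)^2/n).$$
Let $\mathfrak m$ be a median of $\Xi$ conditional on $\Omega_+$. Each of the events $\Omega_+\cap\{\Xi\le\mathfrak m\}$ and $\Omega_+\cap\{\Xi\ge\mathfrak m\}$ has probability at least $1/4$. Therefore
$$\mathbb P(\Omega_+\cap\{|\Xi-\mathfrak m|\ge s\})\le8e^{-cns^2}.$$
Integrating in $s$ gives $|\mathfrak m-\mathbb E[\Xi\mid\Omega_+]|\le Cn^{-1/2}$.

For $\Xi=Y(f)^2$, we conclude by (3.4). In the other three cases $|\Xi|\le Cn^2$ always, so $\mathbb P(\Omega_+^c)\le n^{-3}$ gives $\mathbb E[\Xi\mid\Omega_+]=\mathbb E\Xi+O(1/n)$. Finally, $\mathbb E\langle f,h\rangle_n=\langle f,h\rangle$ and $\mathbb E\,\mathcal E_n(f,h)=(1-1/n)\mathcal E_w(f,h)$. ∎

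## 4. Proof of Theorem 1

**Proposition 9.** *Given $k$, there is an integer $J$ with $k\le J\le C$ and the following property. Let $\nu_0\le\dots\le\nu_J$ be the eigenvalues of the deterministic matrix $(\mathcal E_w(f_i,f_j))_{0\le i,j\le J}$. If $\delta\le c$ and $N\ge C\log n$, then with probability at least $1-e^{-t}-e^{-cN}$ the event $\Omega$ holds and*
$$|\hat\lambda_j-\nu_j|\le C\delta^2,\qquad R(f_j)\le C\delta\qquad(j\le k).$$

*Proof.* We choose $J$ below, and write $C_J$ for constants that depend on it. By Proposition 4(a), (2.3) and Weyl's inequality,
$$|\nu_j-\lambda_j|\le C_J(\epsilon^2+\|\omega\|_1).\tag{4.1}$$
In particular, $|\nu_j-\lambda_j|\le C_J\delta$.

Work on $\Omega$, and apply Lemma 8 to all pairs from $f_0,\dots,f_J$, with $t$ replaced by $C_Jt$. Let $\mathcal F\subset\mathbb R^n$ be the span of their restrictions to the sample. Their Gram matrix is within $C_J\sqrt{t/n}$ of the identity, and their energy matrix is within $C_J\sqrt{t/n}$ of $(\mathcal E_w(f_i,f_j))$. So $\dim\mathcal F=J+1$, and the eigenvalues $\hat\nu_j$ of $\mathcal E_n$ restricted to $\mathcal F$ satisfy
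$$|\hat\nu_j-\nu_j|\le C_J\sqrt{t/n}.$$
For small $\delta$ we thus have $\hat\nu_k\le\lambda_k+1$. By min–max, $\hat\lambda_j\le\hat\nu_j$.

For the reverse inequality, let $v\perp\mathcal F$. Lemmas 5 and 6 give $|\langle f_i,Iv\rangle|\le C_J\delta\|v\|_{1,n}$ for $i\le J$. We also have
$$\|Iv\|_2^2\le\sum_{i\le J}\langle f_i,Iv\rangle^2+\lambda_{J+1}^{-1}\mathcal E(Iv,Iv).$$
Hence, by Lemma 5,
$$\|v\|_n\le C\|Iv\|_2+C\epsilon\|v\|_{1,n}\le\big(C_0\lambda_{J+1}^{-1/2}+C_J\delta\big)\|v\|_{1,n},$$
where $C_0$ is independent of $J$. Using (2.1), choose first $J$ large and then $c$ small, so that $(\lambda_k+2)\|v\|_n^2\le\frac12\|v\|_{1,n}^2$. Then for $j\le k$,
$$\mathcal E_n(v,v)\ge\hat\nu_j\|v\|_n^2+\tfrac12\|v\|_{1,n}^2 .$$

By (3.2) and $v\perp\mathcal F$, every $f\in\mathcal F$ satisfies $|\mathcal E_n(f,v)|\le C\delta\|f\|_n\|v\|_{1,n}$. Suppose $f$ is also orthogonal to the eigenvectors of $\mathcal E_n|_{\mathcal F}$ with indices $0,\dots,j-1$. Then
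$$\begin{aligned}\mathcal E_n(f+v,f+v)&\ge\hat\nu_j\|f+v\|_n^2-2C\delta\|f\|_n\|v\|_{1,n}+\tfrac12\|v\|_{1,n}^2\\&\ge(\hat\nu_j-2C^2\delta^2)\|f+v\|_n^2 .\end{aligned}$$
These vectors $f+v$ form a subspace of codimension $j$. Hence $\hat\lambda_j\ge\hat\nu_j-2C^2\delta^2$. ∎

*Proof of Theorem 1.* Proposition 4(c) gives $\|\omega\|_2^2\le C\|\omega\|_1\le C\epsilon^\beta$, so $\delta^2\le C\mathfrak r$. The eigenvalue bound follows from Proposition 9 and (4.1).

Let $j\in\mathcal I$. Since $\|f_j\|_{1,n}\le C$, the eigenvector bound is trivial unless $\mathfrak r\le cG$. In that case $|\hat\lambda_i-\lambda_j|\ge G/2$ for all $i\notin\mathcal I$; for $i>k$, use $\hat\lambda_i\ge\hat\lambda_k$. Put
$$r=L_nf_j-\lambda_jf_j,\qquad z=(1+L_n)^{-1}r .$$
For $i\notin\mathcal I$,
$$\langle f_j,u_i\rangle_n=\frac{1+\hat\lambda_i}{\hat\lambda_i-\lambda_j}\,\langle z,u_i\rangle_n,$$
and the fraction is at most $C/G$ in absolute value. Therefore
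$$\|f_j-\hat\Pi f_j\|_n\le\frac CG\|z\|_n,\qquad \|f_j-\hat\Pi f_j\|_{1,n}\le\frac CG\|z\|_{1,n}.\tag{4.2}$$
Since $\|z\|_{1,n}^2=\langle r,z\rangle_n$, estimate (3.2) gives
$$\|z\|_{1,n}\le CR(f_j).\tag{4.3}$$
As $R(f_j)\le C\delta$, the theorem follows. ∎

If $\mathcal I=\{j\}$, choose the sign of $u_j$ so that $\hat\Pi f_j=au_j$ with $a\ge0$. Then
$$|a-1|\le\|f_j-\hat\Pi f_j\|_n+\big|\|f_j\|_n-1\big|.$$
The last term is at most $C\sqrt{t/n}$, and $\|u_j\|_{1,n}\le C$. This justifies the remark after Theorem 2.

## 5. Proof of Theorem 2

We work on $\Omega$, whose probability tends to one, and keep the notation $r,z$. By (4.2), it suffices to bound $\|z\|_n$. By (4.3), (3.4) and Markov's inequality,
$$\|z\|_{1,n}=O_P(\epsilon^{\beta/2}+N^{-1/2}).\tag{5.1}$$

**Step 1: duality.** Let $\mathcal S\subset L^2(\mu)$ be the space of functions that are constant on each cell, and let $T=(1+\Delta_\rho)^{-1}$. For $h\in\mathcal S$, the function $Th$ lies in $W^{2,s}$ for every finite $s$, and hence in $C^1$. Define a random linear functional on $\mathcal S$ by $\Phi(h)=\langle r,Th\rangle_n$.

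If $Pz\ne0$, take $h=Pz/\|Pz\|_2$ and $\psi=Th$. Lemma 6 gives
$$\|Pz\|_2=\langle(1+\Delta_\rho)\psi,Pz\rangle\le\langle\psi,(1+L_n)z\rangle_n+CR(\psi)\|z\|_{1,n}.$$
The first term on the right is $\Phi(h)$. By Lemma 5,
$$\|z\|_n\le C\|\Phi\|+C\Big(\epsilon+\sup_{h\in\mathcal S,\ \|h\|_2=1}R(Th)\Big)\|z\|_{1,n}.\tag{5.2}$$

**Step 2: local affine approximation.** Let $h\in\mathcal S$ with $\|h\|_2=1$, and let $\psi=Th$. Let $\chi_a^1,\dots,\chi_a^m$ be the coordinates of Section 2 centred at $y_a$, and put $\chi_a^0=1$. Let $B_a'$ be the coordinate ball of radius $12\kappa\epsilon$. The concentric ball of half that radius contains $B_a$.

Define $\ell_a=\sum_{i=0}^m\alpha_a^i\chi_a^i$, where $\alpha_a^0$ and $\alpha_a^i$ ($i\ge1$) are the Lebesgue means of $\psi$ and $\partial_i\psi$ on $B_a'$. Two applications of Poincaré's inequality give
$$\|\psi-\ell_a\|_{L^2(B_a')}\le C\epsilon^2\|\psi\|_{H^2(B_a')}.$$
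Also $|(1+\Delta_\rho)(\psi-\ell_a)|\le|h|+C|\alpha_a|$ on $B_a'$. The local maximum principle [GT, Theorem 9.20] yields
$$\sup_{B_a}|\psi-\ell_a|\le C\epsilon^2e_a,\qquad e_a:=\epsilon^{-m/2}\|\psi\|_{H^2(B_a')}+\sup_{B_a'}|h|+|\alpha_a|.\tag{5.3}$$

Let $\alpha,e\in\mathcal S$ take the values $|\alpha_a|,e_a$ on $V_a$, and define $q^*$ by $1/q^*=1/2-1/q$. The balls $B_a'$ have bounded overlap. So Jensen's inequality, (2.1), the embedding $H^2\subset W^{1,q^*}$ and (5.3) give
$$\|e\|_2\le C,\qquad \|\alpha\|_{q^*}\le C,\qquad \|\alpha\|_2\le C\|\psi\|_{H^1},\qquad D\psi\le C(\alpha+\epsilon e).\tag{5.4}$$

**Step 3: the supremum in (5.2).** Let $\xi\in\mathcal S$ take the value $\xi_a=\sum_{i=0}^mY_a(\chi_a^i)$ on $V_a$. This function does not depend on $h$. By Proposition 4(b) and (2.3), $|\epsilon L_w\chi_a^i|\le C(\epsilon+\omega)$ on $V_a$. Lemma 7 therefore gives
$$\mathbb E[\mathbf 1_{\Omega_+}\|\xi\|_q^q]\le C\big(\epsilon^q+N^{-q/2}+\|\omega\|_q^q\big).$$
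By (3.1) and (5.3), $Y_a(\psi)\le|\alpha_a|\xi_a+C\epsilon e_a$. Hölder's inequality, (5.4) and Proposition 4(c) now yield
$$\sup_{h\in\mathcal S,\ \|h\|_2=1}R(Th)\le C(\|\xi\|_q+\|\omega\|_q+\epsilon)=O_P(\epsilon^\theta+N^{-1/2}).\tag{5.5}$$

**Step 4: the functional $\Phi$.** For deterministic $h$ and $\psi$ as in Step 2,
$$\mathbb E\Phi(h)=(1-1/n)\mathcal E_w(f_j,\psi)-\mathcal E(f_j,\psi).$$
Let $1/s=1/2+1/q$. Proposition 4, (2.3) and (5.4) give
$$\|\mathbb E\Phi\|\le C\big(\epsilon^2+n^{-1}+\|\omega\|_s+\epsilon\|\omega\|_2\big)\le C\big(\epsilon^{\theta+\beta/2}+n^{-1}\big).\tag{5.6}$$

We can write $\mathcal E_n(f_j,\psi)=n^{-2}\sum_{i<l}H(x_i,x_l)$, where $H$ is symmetric and
$$|H(x,y)|\le C\epsilon^{-m}\mathbf 1_{d(x,y)\le\kappa\epsilon}\,D\psi(x).$$
Terms with disjoint index pairs are independent. Hence
$$\operatorname{Var}\mathcal E_n(f_j,\psi)\le\frac Cn\int\Big(\int H\,d\mu(y)\Big)^2d\mu(x)+\frac C{n^2}\iint H^2\,d\mu\,d\mu\le\frac Cn\|D\psi\|_2^2,$$
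where we used $N\ge1$. Also $\operatorname{Var}\langle f_j,\psi\rangle_n\le C\|\psi\|_2^2/n$ and $\|\psi\|_{H^1}^2\le C\langle Th,h\rangle$. By (5.4),
$$\operatorname{Var}\Phi(h)\le\frac Cn\big(\langle Th,h\rangle+\epsilon^2\big).$$

Sum this over an orthonormal basis of $\mathcal S$, which has at most $C\epsilon^{-m}$ elements. Ky Fan's maximum principle and (2.1) give
$$\mathbb E\|\Phi-\mathbb E\Phi\|^2\le\frac Cn\Big(\sum_{i<\dim\mathcal S}\frac1{1+\lambda_i}+\epsilon^{2-m}\Big)\le C\Big(\frac{\epsilon^2}N+\frac{\log n}n\Big).\tag{5.7}$$
Inserting (5.1) and (5.5)–(5.7) into (5.2) proves Theorem 2. ∎

## 6. Proof of Theorem 3

By passing to subsequences, we may treat the different ranges of $N$ separately.

### Part (a)

**Sparse graphs.** Let $r_n=\kappa(a_0\log n/n)^{1/m}$ and $b(x)=\mu(\overline B(x,r_n))$. Fix $a_0$ so small that $b\le(\log n)/(4n)$ for large $n$. Call a sample point *isolated* if no other sample point lies within distance $r_n$ of it.

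The point $x_1$ is isolated with probability $\pi_n=\int(1-b)^{n-1}d\mu\ge cn^{-1/4}$. The probability that both $x_1$ and $x_2$ are isolated is at most
$$\mathbb P(d(x_1,x_2)\le2r_n)+\iint(1-b(x)-b(y))^{n-2}d\mu\,d\mu\le\frac{C\log n}n+(1+o(1))\pi_n^2 .$$
The right side is $(1+o(1))\pi_n^2$, and $n\pi_n\to\infty$. By Chebyshev's inequality, an isolated point exists with probability tending to one. If $N\le a_0\log n$, then $\kappa\epsilon\le r_n$, so the graph is disconnected and $\hat\lambda_1=0$. This also proves (b) and (c) in this range.

**Denser graphs.** From now on $N\ge a_0\log n$. Let $f$ be any normalized eigenfunction for $\lambda_1$. We claim that
$$\hat\lambda_1\le\mathcal E_w(f,f)-(c/N-C\epsilon^2)_++O_P(n^{-1/2}).\tag{6.1}$$
This implies (a), because $\mathcal E_w(f,f)=\lambda_1+O(\epsilon^\beta)$.

Let $v$ be $f-\langle f,1\rangle_n$, normalized in $L^2(\mu_n)$, and put $\nu=\mathcal E_n(v,v)$. By Lemma 8, the normalizing factor is $1+O_P(n^{-1/2})$ and $\nu=\mathcal E_w(f,f)+O_P(n^{-1/2})$.

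On $\Omega_+$ we have $L_n\le U:=C\epsilon^{-2}$. So $(L_n-\hat\lambda_1)(U-L_n)\ge0$ on the orthogonal complement of the constants. Testing this on $v$, as in the proof of the Bhatia–Davis variance inequality, and using $\hat\lambda_1\le\nu$, we get
$$\nu-\hat\lambda_1\ge U^{-1}\big(\|L_nv\|_n^2-\nu^2\big)_+.\tag{6.2}$$

Expand $|L_nf(x_1)|^2$ and condition on $x_1$. Each cross term has conditional expectation $n^{-2}|L_wf(x_1)|^2\ge0$. Thus
$$\mathbb E\|L_nf\|_n^2\ge\frac{n-1}{n^2}\iint w^2\,(f(x)-f(y))^2\,d\mu\,d\mu .$$
We have $\iint_{d\le\kappa\epsilon}(f(x)-f(y))^2d\mu\,d\mu\le C\epsilon^{m+2}$ and $\mathcal E_w(f,f)\to\lambda_1>0$. By Cauchy–Schwarz, the double integral in the last display is at least $c\epsilon^{-m-2}$. Lemma 8 now gives
$$\epsilon^2\|L_nf\|_n^2\ge c/N-O_P(n^{-1/2}).$$
Together with (6.2), this proves (6.1).

### Part (b)

Let $\mathcal C\subset\mathbb R^2$ be the boundary of a square with three of its corners smoothly rounded, scaled to have length $2\pi$. Let $\vartheta\in\mathbb R/2\pi\mathbb Z$ be arclength, with the remaining corner at $\vartheta=0$. Take
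$$M=\mathcal C\times(\tfrac12S^1)^{m-1}\subset\mathbb R^{2m}.$$
Intrinsically $M$ is a flat torus, and the inclusion is bi-Lipschitz. Rounding the last corner at smaller and smaller scales, and rescaling the curve to length $2\pi$, gives smooth isometric embeddings with bounded $\int|II|$. So $(H_1)$ holds. For constant $\rho$,
$$\lambda_1=\lambda_2=\rho<\lambda_3,\qquad f_1=\sqrt2\cos\vartheta,\qquad f_2=\sqrt2\sin\vartheta .$$

In Proposition 4 we can take $g'=g$, and then $w\ge w_0$. Put $\mathcal B=\mathcal E_w-\mathcal E_{w_0}$. Away from the corner, the proof of (2.2) applies to $\iota$ itself. It gives
$$\omega\le C\epsilon^2+C\,\mathbf 1_{|\vartheta|\le2\kappa\epsilon}.$$
On this strip $Df_1\le C\epsilon$. So (2.3) gives $\mathcal B(f_1,f_1)\le C\epsilon^2$, and (6.1) yields
$$\lambda_1-\hat\lambda_1\ge c_1/N-C\epsilon^2-O_P(n^{-1/2}).\tag{6.3}$$

The corner does affect $f_2$. In flat coordinates, consider $x=(-\epsilon s,x')$ and $y=(\epsilon s',x'+\epsilon\zeta)$, where $s,s'\in(0,1)$ and $|\zeta|<1$. Then
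$$|\iota(x)-\iota(y)|^2\le\epsilon^2(s^2+s'^2+|\zeta|^2),\qquad d(x,y)^2=\epsilon^2((s+s')^2+|\zeta|^2),$$
and $|f_2(x)-f_2(y)|\ge\epsilon(s+s')$. Consequently
$$\mathcal B(f_2,f_2)\ge c\epsilon\int\Big[\eta\big(\sqrt{s^2+s'^2+|\zeta|^2}\big)-\eta\big(\sqrt{(s+s')^2+|\zeta|^2}\big)\Big](s+s')^2\,ds\,ds'\,d\zeta .$$
The integrand is non-negative. With $r_0=\sup\{r:\eta(r)>0\}$, it is positive near $s=s'=0.6r_0$, $\zeta=0$. Hence $\mathcal B(f_2,f_2)\ge c\epsilon$.

The error term $\|\omega\|_2^2$ in Proposition 9 is also of order $\epsilon$, so we damp the effect of the corner. For $\tau\in(0,1]$, let $w_\tau=w_0+\tau(w-w_0)$. This kernel satisfies (K) uniformly in $\tau$, and its defect is $\tau\omega$. Its matrix in Proposition 9 is
$$\operatorname{diag}(\lambda_i)+\tau(\mathcal B(f_i,f_j))+O(\epsilon^2),\qquad\text{with }\mathcal B(f_i,f_j)=O(\epsilon).$$
First-order perturbation of a double eigenvalue of a symmetric matrix gives
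$$\nu_2\ge\lambda_2+\tau\mathcal B(f_2,f_2)-C\epsilon^2 .$$

Since $w\ge w_\tau$, the graph eigenvalues for $w$ dominate those for $w_\tau$. For $N\ge C\log n$, Proposition 9 therefore gives
$$\hat\lambda_2-\lambda_2\ge c\tau\epsilon-C(\tau^2\epsilon+\epsilon^2+1/N)-O_P(n^{-1/2}).$$
Fixing $\tau$ small, we obtain
$$|\hat\lambda_2-\lambda_2|\ge c_2\epsilon-C_2/N-O_P(n^{-1/2}).\tag{6.4}$$
If $N\le C\log n$, then $\epsilon=o(1/N)$, and (6.4) holds trivially.

Add (6.3) to $c_1/(2C_2)$ times (6.4). This gives
$$\max_{j=1,2}|\hat\lambda_j-\lambda_j|\ge c(\epsilon+1/N)-O_P(n^{-1/2}).$$
For $m\ge2$ we have $\epsilon+1/N\ge n^{-1/(m+1)}\gg n^{-1/2}$. This proves (b).

### Part (c)

On the unit sphere, $\lambda_1=m\rho$, and $f=\sqrt{m+1}\,x^1$ is a normalized eigenfunction. In terms of the chord length $t=|x-y|$, the radial volume element is $|S^{m-1}|\,t^{m-1}(1-t^2/4)^{(m-2)/2}dt$. By symmetry among the coordinates,
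$$\mathcal E_w(f,f)=\tfrac12\iint w\,|x-y|^2d\mu\,d\mu=\frac{\rho|S^{m-1}|}{\sigma\epsilon^{m+2}}\int_0^\epsilon\eta(t/\epsilon)\,t^{m+1}(1-t^2/4)^{(m-2)/2}dt .$$
For $m\ge3$ this is at most $\lambda_1-c\epsilon^2$. By (6.1),
$$\lambda_1-\hat\lambda_1\ge c\epsilon^2+(c/N-C\epsilon^2)_+-O_P(n^{-1/2})\ge c'(\epsilon^2+1/N)-O_P(n^{-1/2}).$$
Since $\epsilon^2+1/N\ge n^{-2/(m+2)}\gg n^{-1/2}$, part (c) follows. ∎
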